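\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sm}{\setminus}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\cw}{\textsc{Cutwidth}}

\title{Cutwidth below the Held--Karp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \cw{} problem we are given a graph on $n$ vertices and an integer $k$, and we look for an ordering of the vertices in which at most $k$ edges leave every prefix. Dynamic programming over vertex subsets solves it in time $2^n n^{\cO(1)}$, and it has been open whether one can do substantially better. We give deterministic algorithms that solve \cw{}
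\begin{itemize}
\item in time $2^{\,n-\Omega(n/\log^{19} n)}$ on all graphs, and
\item in time $\cO(2^{(1-\delta/5000)n})$ on graphs of minimum degree at least $\delta n$, for every fixed $\delta>0$.
\end{itemize}
To our knowledge, the first bound is the first superpolynomial improvement for general graphs. Both algorithms search among the cuts of size at most $k$. We show that either a small family of such cuts suffices, or some solution is described by one cut, a short certificate, and a few quadratic equations. Whether time $\cO(c^n)$ with $c<2$ is possible on all graphs remains open.
\end{abstract}

\section{Introduction}

The \emph{width} of an ordering $v_1,\dots,v_n$ of the vertices of a graph is the maximum, over all $j$, of the number of edges between $\{v_1,\dots,v_j\}$ and $\{v_{j+1},\dots,v_n\}$. The \emph{cutwidth} of the graph is the minimum width of an ordering. It is one of the basic layout parameters, with origins in circuit design; see the survey \cite{DPS}.

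\begin{center}
\fbox{\begin{minipage}{13cm}
\cw\\
{\sl Input:} A graph $G=(V,E)$ on $n$ vertices and an integer $k\ge 0$.\\
{\sl Question:} Does $V$ have an ordering of width at most $k$?
\end{minipage}}
\end{center}

The problem is NP-complete \cite{Gavril}. It is solvable in time $2^{\cO(k^2\log k)}n$ \cite{GPRTW}, but $k$ may be quadratic in $n$. In terms of $n$, the standard bound is $2^n n^{\cO(1)}$. It comes from the dynamic programming method introduced in 1962 by Bellman \cite{Bellman} and by Held and Karp \cite{HK}, which applies to a wide range of ordering problems \cite{BFKKT}.

For treewidth \cite{FV} and pathwidth \cite{KKKTT}, algorithms with a smaller base are known. These parameters count vertices, so a small separator can be guessed. Cutwidth counts edges, and improving on $2^n$ for it has remained an open problem; see the discussions in \cite{BFIS,CLPPS}. The closest result is due to Cygan et al.\ \cite{CLPPS}. They save a factor $2^s$ when the graph has an independent set of size $s$, which covers bipartite graphs and graphs of bounded average degree. On general graphs, the bound was beaten by allowing approximation \cite{BFIS} or quantum computation \cite{ABIKPV}. A recent preprint refutes the Exponential Time Hypothesis \cite{OpenAI}. We know of no consequence of it for \cw{} on graphs with arbitrarily many edges, and we do not use it.

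\paragraph*{Our results}
We improve the exponent for all graphs by an almost linear term.

\begin{theorem}\label{thm:main}
\cw{} can be solved deterministically in time $2^{\,n-\Omega(n/\log^{19} n)}$.
\end{theorem}

We did not optimize the power of the logarithm. Theorem~\ref{thm:main} falls short of a base smaller than $2$. We do obtain such a base at the opposite end of the density range from \cite{CLPPS}.

\begin{theorem}\label{thm:dense}
For every fixed $\delta\in(0,1)$, \cw{} can be solved deterministically in time $\cO(2^{(1-\delta/5000)n})$ on graphs of minimum degree at least $\delta n$.
\end{theorem}

Our starting point is an idea of Fomin, Kratsch, Pilipczuk, Pilipczuk, and Villanger \cite{FKPPV}. They solve \textsc{$p$-Cluster Editing} by proving that a yes-instance has few \emph{$k$-cuts}, that is, bipartitions crossed by at most $k$ edges. They list these cuts and find a solution as a path in a digraph built on them. Fomin and Pilipczuk \cite{FP} applied the idea to the cutwidth of semi-complete digraphs. For general graphs the count fails as stated: if $k$ is the cutwidth of a clique, then all its bipartitions are $k$-cuts. We repair the approach in three steps.

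First, it is enough to list the \emph{peaks} of a suitable ordering, which are the prefixes where the cut stops growing and starts shrinking. The other prefixes can be recovered greedily. Every peak is \emph{stable}: no vertex has noticeably more neighbors on the opposite side than on its own.

Second, we count stable cuts. If a vertex has a clear majority of its neighbors on one side, then its own side can be deduced from a sample of the other vertices. Hence there are few stable cuts with many such vertices, and we can list them.

Third, we deal with the remaining peaks, where almost every neighborhood is split evenly. These are too many to list, but each of them is a tipping point. A few steps past such a peak, the cut can be brought so far below $k$ that large groups of vertices may follow in any order. The whole solution is then described by the peak and a short certificate. Once the certificate is guessed, the conditions on the peak are a few quadratic equations, which we solve by fast matrix multiplication.

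Several ingredients are borrowed. The uncrossing argument of Lemma~\ref{lem:uncross} goes back to Bienstock and Seymour \cite{BS}, and its use for committing to greedy moves to Tamaki \cite{Tamaki}. Estimating neighborhoods from a sample is the technique of Arora, Karger, and Karpinski \cite{AKK}. Saving one bit for each forced variable is in the spirit of Paturi, Pudl\'ak, and Zane \cite{PPZ}. The reduction from quadratic equations to triangle detection is due to Williams \cite{Williams}.

\paragraph*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} develops the three steps and proves Theorem~\ref{thm:main}. Section~\ref{sec:dense} derives Theorem~\ref{thm:dense} from the same lemmas, and Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a simple undirected graph, $k$ is the given bound, and $r=\lceil\log_2 n\rceil$. We assume that $n$ exceeds a sufficiently large constant, which in Section~\ref{sec:dense} depends on $\delta$. We write $N(v)$ for the neighborhood of $v$, and $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\sm\{v\}$. The number of edges inside $A$ is $e(A)$, and the number of edges between disjoint sets $A$ and $B$ is $e(A,B)$.

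We identify a cut with one of its sides. Let $\partial(S)=e(S,V\sm S)$, and call $S$ a \emph{$k$-cut} if $\partial(S)\le k$. Put $\chi_S(u)=1$ for $u\in S$ and $\chi_S(u)=-1$ otherwise. The \emph{pull} of $S$ on a vertex $v$ is
\[
h_S(v)=\sum_{u\in N(v)}\chi_S(u).
\]
It does not depend on whether $v\in S$. For $B\subseteq V\sm S$, counting edges gives
\begin{equation}\label{eq:basic}
\partial(S\cup B)=\partial(S)-\sum_{v\in B}h_S(v)-2e(B),
\qquad
h_{S\cup B}(v)=h_S(v)+2|N(v)\cap B|.
\end{equation}
In particular, pulls do not decrease when the set grows.

A \emph{chain} is a sequence of $k$-cuts, each obtained from the previous one by adding one vertex. We write $X\reach Y$ if there is a chain from $X$ to $Y$; both sets are then $k$-cuts. Thus $(G,k)$ is a yes-instance if and only if $\emptyset\reach V$. By taking complements, $\emptyset\reach S$ is equivalent to $V\sm S\reach V$.

We use the following result for graphs with many vertices of low degree.

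\begin{proposition}[\cite{CLPPS}]\label{prop:vc}
The cutwidth of an $n$-vertex graph with a vertex cover of size $c$ can be computed in time $2^c n^{\cO(1)}$.
\end{proposition}

The next lemma is standard, and we include its short proof.

\begin{lemma}\label{lem:uncross}
Let $X\subseteq Z$, and let $Y$ minimize $\partial$ among the sets with $X\subseteq Y\subseteq Z$.
\begin{itemize}
\item[(a)] If $X\reach Z$, then $X\reach Y$.
\item[(b)] If $X\reach V$, then $Y\reach V$.
\end{itemize}
\end{lemma}
\begin{proof}
The cut function is submodular: $\partial(C\cap Y)+\partial(C\cup Y)\le\partial(C)+\partial(Y)$. For (a), let $C$ run through a chain from $X$ to $Z$. Since $X\subseteq C\cup Y\subseteq Z$, we have $\partial(C\cup Y)\ge\partial(Y)$, and so $\partial(C\cap Y)\le\partial(C)$. After removing repetitions, the sets $C\cap Y$ form a chain from $X$ to $Y$. For (b), let $C$ run through a chain from $X$ to $V$. Now $X\subseteq C\cap Y\subseteq Z$, so $\partial(C\cup Y)\le\partial(C)$, and the sets $C\cup Y$ give a chain from $Y$ to $V$.
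\end{proof}

\section{A faster algorithm for \cw}\label{sec:main}

This section proves Theorem~\ref{thm:main}. The lemmas of Sections~\ref{sec:stable}--\ref{sec:tip} are stated so that they also serve for Theorem~\ref{thm:dense}.

\subsection{Reduction to stable cuts}\label{sec:stable}

A set $S$ \emph{attracts} a vertex $v\notin S$ if $h_S(v)\ge0$, and it \emph{repels} a vertex $v\in S$ if $h_S(v)<0$. Let $\up(S)$ be obtained from $S$ by adding attracted vertices one by one for as long as possible. Let $\down(S)$ be obtained by removing repelled vertices in the same way. Pulls are monotone, so neither set depends on the order of the operations. No operation increases $\partial$, hence $\down(S)\reach S\reach\up(S)$ for every $k$-cut $S$.

\begin{definition}
A set $S\subseteq V$ is \emph{stable} if $\chi_S(v)h_S(v)\ge-2$ for all $v\in V$.
\end{definition}

The complement of a stable set is stable.

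\begin{lemma}\label{lem:peaks}
If $\emptyset\reach V$, then there are stable sets $P_1,\dots,P_q$ with $\emptyset\reach P_i\reach V$ for all $i$, such that $\down(P_1)=\emptyset$, $\up(P_i)=\down(P_{i+1})$ for $i<q$, and $\up(P_q)=V$.
\end{lemma}
\begin{proof}
To break ties, put $\varphi(S)=(n+1)\partial(S)-|S|$. A set $S$ is a $k$-cut exactly when $\varphi(S)\le(n+1)k$. For $v\notin S$, either $S$ attracts $v$ and $\varphi(S+v)<\varphi(S)$, or $S+v$ repels $v$ and $\varphi(S+v)>\varphi(S)$.

Given an ordering $v_1,\dots,v_n$ with prefixes $S_0,\dots,S_n$, list the values $\varphi(S_j)$ in non-increasing order. Choose the ordering whose list is lexicographically smallest. Its width is at most $k$. Say that step $j$ \emph{falls} if $S_{j-1}$ attracts $v_j$, and that it \emph{rises} otherwise.

\medskip\noindent\textbf{Claim 1.} \emph{If step $j+1$ rises, then $S_j$ attracts no vertex.}\medskip

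Suppose that $S_j$ attracts $v=v_p$, so that $p\ge j+2$. Move $v$ to position $j+1$. This replaces the prefixes $S_{j+1},\dots,S_{p-1}$ by the sets $S_i+v$ for $j\le i\le p-2$. Each such $S_i$ attracts $v$, so $\varphi(S_i+v)<\varphi(S_i)$. As $\varphi(S_j)<\varphi(S_{j+1})$, every new value is smaller than the largest removed one. This contradicts the choice of the ordering.

\medskip\noindent\textbf{Claim 2.} \emph{If step $j$ falls, then $S_j$ repels no vertex.}\medskip

Suppose that $S_j$ repels $v=v_p$, so that $p<j$. Move $v$ to position $j$. This replaces $S_p,\dots,S_{j-1}$ by the sets $S_i-v$ for $p<i\le j$. Each such $S_i$ repels $v$, so $\varphi(S_i-v)<\varphi(S_i)$. As $\varphi(S_j)<\varphi(S_{j-1})$, we reach the same contradiction.

\medskip
The steps split into maximal rising and falling runs, and step $n$ falls. Let $P_1,\dots,P_q$ be the prefixes at which the falling runs start. By Claim~1, the falling run starting at $P_i$ ends at $\up(P_i)$. By Claim~2, the rising run ending at $P_i$ starts at $\down(P_i)$; this run is empty if $P_i=\emptyset$. This gives the required equalities.

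It remains to check stability. The empty set is stable. If $P_i=S_j$ with $j\ge1$, then step $j$ rises and step $j+1$ falls. For $v\notin S_j$, Claim~1 gives $h_{S_j}(v)\le h_{S_{j-1}}(v)+2\le1$. For $v\in S_j$, Claim~2 gives $h_{S_j}(v)\ge h_{S_{j+1}}(v)-2\ge-2$.
\end{proof}

We can now run a search in the style of \cite{FKPPV} on any family of candidate peaks.

\begin{lemma}\label{lem:search}
Given a family $\mathcal F$ of subsets of $V$, in time $(|\mathcal F|+1)n^{\cO(1)}$ one can run a test that accepts only yes-instances. If it rejects a yes-instance, then there is a stable set $S\notin\mathcal F$ with $\emptyset\reach S\reach V$.
\end{lemma}
\begin{proof}
For every $k$-cut $P\in\mathcal F$, create an arc from $\down(P)$ to $\up(P)$. Accept if these arcs contain a path from $\emptyset$ to $V$. Every arc expands to a chain, so acceptance implies $\emptyset\reach V$. If all the sets from Lemma~\ref{lem:peaks} belong to $\mathcal F$, then the test accepts.
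\end{proof}

\subsection{Counting cuts}

Let $U\subseteq V$ induce a subgraph of maximum degree at most $D$, and put
\[
\tau_D=6\sqrt{rD}.
\]
With respect to $U$, $D$, and a set $S\subseteq V$, call a vertex $v\in U$
\begin{itemize}
\item \emph{strained} if $|h_S(v)|>\tau_D$, and
\item \emph{lopsided} if $\bigl|\sum_{u\in N(v)\cap U}\chi_S(u)\bigr|>D/4$.
\end{itemize}
Neither property changes when $S$ is replaced by its complement. The next lemma says that cuts with many such vertices are rare. We split $U$ into two halves that look alike from every vertex. Knowing $S$ outside one half then tells us something about $S$ inside it.

\begin{lemma}\label{lem:count}
Let $U$ and $D$ be as above, with $D\ge1024r$, and let $y>0$.
\begin{itemize}
\item[(a)] In time $2^{\,n-y/2+\cO(r^2)}$ one can list a family that contains every stable set with more than $y$ strained vertices.
\item[(b)] In time $2^{\,n-y/2048+\cO(r^2)}$ one can list a family that contains every set with more than $y$ lopsided vertices.
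\end{itemize}
\end{lemma}
\begin{proof}
Identify $V$ with a subset of the field with $2^r$ elements. A polynomial of degree less than $2r$ assigns a sign $\varepsilon_u\in\{-1,1\}$ to each vertex $u$, according to the first bit of its value at $u$. There are $2^{2r^2}$ such polynomials. For a random one, the signs are uniform and $2r$-wise independent. The resulting family of sign vectors is closed under negation.

Fix a set $S$ that has to be listed. For a sign vector $\varepsilon$, put $A=\{u\in U:\varepsilon_u=1\}$, and for $v\in U$ put
\[
a_v=\sum_{u\in N(v)\cap A}\chi_S(u),\qquad b_v=\sum_{u\in N(v)\cap(U\sm A)}\chi_S(u).
\]
The difference $a_v-b_v$ is a sum of at most $D$ signs that are uniform and $2r$-wise independent. Its $2r$-th moment is therefore at most $1\cdot3\cdots(2r-1)\,D^r\le(rD)^r$. Let $\theta=2\sqrt{rD}$, so that $\tau_D=3\theta$ and $2\le\theta\le D/16$. By Markov's inequality, $|a_v-b_v|>\theta$ has probability at most $4^{-r}\le n^{-2}$. Hence some $\varepsilon$ satisfies
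\begin{equation}\label{eq:split}
|a_v-b_v|\le\theta\qquad\text{for all }v\in U,
\end{equation}
and so does $-\varepsilon$.

The algorithm tries every sign vector with $|A|\ge y/2$ and every choice of $S\sm A$. This gives $2^{n-|A|}\le2^{n-y/2}$ choices per vector, and each choice determines all the numbers $b_v$. It remains to restrict $S\cap A$.

(a) Take $\varepsilon$ satisfying \eqref{eq:split}. After negating it if necessary, $A$ contains at least $y/2$ strained vertices. The number $\hat h(v)=h_S(v)-a_v+b_v$ depends only on $S\sm A$, and it differs from $h_S(v)$ by at most $\theta$. Let $B=\{v\in A:|\hat h(v)|>2\theta\}$. This set contains all strained vertices of $A$. For $v\in B$, the pull $h_S(v)$ has the sign of $\hat h(v)$ and absolute value greater than $2$. By stability, $\chi_S(v)$ has that sign too. So the algorithm discards the current choice if $|B|<y/2$, and otherwise lists the $2^{|A|-|B|}$ possibilities for $S\cap(A\sm B)$.

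(b) Take $\varepsilon$ satisfying \eqref{eq:split} with $|A|\ge|U|/2\ge y/2$. Let $B=\{v\in U:|b_v|>3D/32\}$, and let $s_v$ be the sign of $b_v$ for $v\in B$. A lopsided vertex has $2|b_v|>D/4-\theta\ge3D/16$, so $|B|>y$. Every $v\in B$ has $s_va_v\ge|b_v|-\theta>D/32$. Summing over $B$ gives
\begin{equation}\label{eq:lin}
\sum_{u\in A}c_u\chi_S(u)>\frac{|B|D}{32},\qquad\text{where }c_u=\sum_{v\in N(u)\cap B}s_v.
\end{equation}
The coefficients depend only on $S\sm A$. They satisfy $|c_u|\le D$ and $\sum_u|c_u|\le|B|D$, so $\sum_uc_u^2\le|B|D^2$. By Hoeffding's inequality, at most $2^{|A|}e^{-|B|/2048}$ choices of $S\cap A$ satisfy \eqref{eq:lin}. The algorithm discards the current choice if $|B|\le y$, and otherwise lists the solutions of \eqref{eq:lin}. This takes polynomial time per solution: branch on the variables, and abandon a branch when its best completion violates the inequality.
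\end{proof}

\subsection{Scripts}

For the peaks that are not listed, we describe the rest of the ordering without naming the peak.

\begin{definition}
A \emph{script} is a tuple $(B_1,\dots,B_q;R)$ of subsets of $V$. The sets $B_i$ are its \emph{moves}, a move with at least two vertices is a \emph{block}, and $R$ is the \emph{tail}. Given $S\subseteq V$, put $X_0=S$ and $X_i=X_{i-1}\cup B_i$. The script \emph{completes} $S$ if
\begin{itemize}
\item[(S1)] every $X_i$ is a $k$-cut;
\item[(S2)] every block $B_i$ satisfies $\partial(X_{i-1})+\bigl(n\sum_{v\in B_i}h_S(v)^2\bigr)^{1/2}\le k$;
\item[(S3)] $X_q=V\sm R$ and $V\sm R\reach V$.
\end{itemize}
\end{definition}

A move may contain vertices that already lie in $X_{i-1}$. This is what allows a block to be specified without knowing $S$.

\begin{lemma}\label{lem:sound}
If a script completes $S$, then $S\reach V$.
\end{lemma}
\begin{proof}
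It suffices to show that $X_{i-1}\reach X_i$ when $B_i$ is a block. Let $B\subseteq B_i\sm X_{i-1}$. By \eqref{eq:basic}, monotonicity of pulls, the Cauchy--Schwarz inequality, and (S2),
\[
\partial(X_{i-1}\cup B)\le\partial(X_{i-1})-\sum_{v\in B}h_S(v)\le\partial(X_{i-1})+\sum_{v\in B_i}|h_S(v)|\le k.
\]
So the vertices of $B_i\sm X_{i-1}$ can be added in any order.
\end{proof}

\begin{lemma}\label{lem:mm}
Let $\mathcal S$ be a given family of scripts, each with at most $q$ moves and a tail of size at most $n/1000$. In time $|\mathcal S|^2\,2^{0.94n}\,n^{\cO(q+1)}$ one can decide whether there is a set $S$ such that both $S$ and $V\sm S$ are completed by scripts from $\mathcal S$. If there is one, then $\emptyset\reach V$.
\end{lemma}
\begin{proof}
The last statement follows from Lemma~\ref{lem:sound}. For the algorithm, try all pairs of scripts. For each of the two tails $R$, test $V\sm R\reach V$ by dynamic programming over the subsets of $R$.

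Let $x\in\{0,1\}^V$ be the indicator vector of the unknown set $S$. Each coordinate of the indicator vector of $X_i$ is either $1$ or $x_u$. Hence the quantities
\[
\partial(X_i),\qquad\sum_{v\in B_i}h_S(v)^2,\qquad|X_q\,\triangle\,(V\sm R)|
\]
are polynomials in $x$ of degree at most $2$, with integer coefficients bounded by $n^{\cO(1)}$. Their values determine whether the remaining conditions of the definition hold. The same is true for the second script, with $1-x_u$ in place of $x_u$. We obtain $\cO(q+1)$ polynomials, and we try all $n^{\cO(q+1)}$ tuples of values that meet the conditions.

To decide whether some $x$ attains a given tuple, we follow Williams \cite{Williams}. Split $V$ into three parts of size at most $\lceil n/3\rceil$. Write each polynomial as a sum of three polynomials, one for each pair of parts. Try all ways of distributing its value among the three summands, which costs another factor $n^{\cO(q+1)}$. Form a tripartite graph whose nodes are the assignments to the individual parts. Join two assignments if all summands for their pair of parts take the prescribed values. The triangles of this graph are exactly the vectors $x$ we are looking for. Strassen's algorithm \cite{Strassen} detects a triangle in time $2^{(\log_27)n/3}n^{\cO(1)}$, and $(\log_27)/3<0.94$.
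\end{proof}

\subsection{Leaving an evenly split cut}\label{sec:tip}

Condition (S2) needs a cut well below $k$. We call the difference $k-\partial(X)$ the \emph{slack} of $X$. The first lemma below shows how slack arises. Suppose that the next vertices of a chain have many neighbors that lie outside $S$ and have small pull. If these neighbors have already been added, the cut can be lowered by uncrossing. If not, some of them are now strongly attracted, and we add them at once.

\begin{lemma}\label{lem:slack}
Let $S\subseteq X$ and $X\reach X\cup M\reach V$, where $M\cap X=\emptyset$ and $|M|=m$. Let $\tau\ge0$, and let $K\subseteq V\sm S$ satisfy $h_S(v)\ge-\tau$ for all $v\in K$. Put
\[
\mu_1=\sum_{v\in M\cap K}|N(v)\cap K\cap(X\cup M)|,\qquad\mu_2=e\bigl(M,\,K\sm(X\cup M)\bigr).
\]
Then there is a set $Y$ with $X\reach Y\reach V$, $|Y\sm X|\le2m$, and
\[
\partial(Y)\le k+n\tau-\frac mn\max(\mu_1,\mu_2).
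\]
\end{lemma}
\begin{proof}
Assume first that $\mu_1\ge\mu_2$. Let $B=M\cap K$, so that $\mu_1=e(B,K\cap X)+2e(B)$. Since $K\cap X\subseteq X\sm S$, every $v\in B$ has $h_X(v)\ge-\tau+2|N(v)\cap K\cap X|$. By \eqref{eq:basic},
\[
\partial(X\cup B)\le k+n\tau-2e(B,K\cap X)-2e(B)\le k+n\tau-\mu_1.
\]
Let $Y$ minimize $\partial$ among the sets between $X$ and $X\cup M$. Then $\partial(Y)\le\partial(X\cup B)$, and Lemma~\ref{lem:uncross} gives $X\reach Y\reach V$.

Assume now that $\mu_2>\mu_1$. Let $B$ consist of the $m$ vertices of $K\sm(X\cup M)$ with the most neighbors in $M$, or of all of them if there are fewer. Then $e(M,B)\ge(m/n)\mu_2$, and therefore
\[
\sum_{v\in B}h_{X\cup M}(v)\ge-n\tau+2(m/n)\mu_2.
\]
Let $B^+$ be the set of vertices of $B$ attracted by $X\cup M$, and put $Y=X\cup M\cup B^+$. By \eqref{eq:basic},
\[
\partial(Y)\le k-\sum_{v\in B^+}h_{X\cup M}(v)\le k-\sum_{v\in B}h_{X\cup M}(v),
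\]
which gives the required bound. Add the vertices of $B^+$ one at a time. Each is still attracted when its turn comes, so the cut never grows and $X\cup M\reach Y$. Lemma~\ref{lem:uncross}(b), applied to each single addition, gives $Y\reach V$.
\end{proof}

The second lemma shows that the vertices of small pull can be added together without losing the way to $V$. The exceptions have few neighbors among such vertices outside $S$.

\begin{lemma}\label{lem:avalanche}
Let $S\subseteq Y$ and $Y\reach V$. Let $\tau\ge0$, and let $F\subseteq V$ satisfy $h_S(v)\ge-\tau$ for all $v\in F$. Then there is a set $A\subseteq F\sm Y$ such that
\[
Y\cup(F\sm A)\reach V\qquad\text{and}\qquad\sum_{v\in A}|N(v)\cap(F\sm S)|\le n\tau.
\]
\end{lemma}
\begin{proof}
Let $Y^*$ minimize $\partial$ among the sets between $Y$ and $Y\cup F$, and put $A=F\sm Y^*$. Then $Y^*=Y\cup(F\sm A)$, and $Y^*\reach V$ by Lemma~\ref{lem:uncross}(b). By minimality and \eqref{eq:basic},
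\[
0\le\partial(Y^*\cup A)-\partial(Y^*)=-\sum_{v\in A}h_S(v)-2e(A,Y^*\sm S)-2e(A).
\]
Hence $e(A,Y^*\sm S)+2e(A)\le n\tau$. The claim follows because $F\sm S\subseteq(Y^*\sm S)\cup A$.
\end{proof}

\subsection{The algorithm}

The degrees of $G$ may vary widely, and slack gained from vertices of low degree need not pay for a block of vertices of high degree. We therefore group the vertices by degree and process the groups in increasing order.

Repeatedly delete a vertex of maximum degree from $G$, and let $d(v)$ be the degree of $v$ at the moment of its deletion. These values do not increase along the process. Put
\[
U(D)=\{v:d(v)\le D\},\qquad L(D)=U(D)\sm U(D/2).
\]
The graph $G[U(D)]$ has maximum degree at most $D$, and every vertex of $L(D)$ has more than $D/2$ neighbors in $U(D)$. Let $D_0$ be the power of two with $r^{15}\le D_0<2r^{15}$. The \emph{levels} are the numbers $2D_0,4D_0,\dots,2^r$. There are at most $r-1$ of them, and $U(2^r)=V$. Set
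\[
z=n/r^4,\qquad m=\lceil30zr\rceil.
\]
For every level $D$ we have
\begin{equation}\label{eq:tau}
\tau_D=6D\sqrt{r/D}\le6D/r^7.
\end{equation}

For a set $S$ and a level $D$, let $Z_D$ be the set of vertices that are strained or lopsided with respect to $U(D)$, $D$, and $S$. Call $S$ \emph{quiet} if $|Z_D|\le z$ for every level $D$. The complement of a quiet set is quiet.

Let $\mathcal S$ be the family of all scripts with the following properties. There are at most $r(2m+1)$ moves, and at most $r$ of them are blocks. Every block has the form $U(D)\sm W$ for a level $D$ and a set $W$ of size at most $m$. The tail has size at most $m$. Then $|\mathcal S|=n^{\cO(rm)}$.

\begin{lemma}\label{lem:quiet}
Assume that $|U(D_0)|\le z$. If $S$ is quiet and $S\reach V$, then some script from $\mathcal S$ completes $S$.
\end{lemma}
\begin{proof}
For a level $D$, put $F_D=U(D)\sm Z_D$ and $K_D=F_D\sm S$. All vertices of $F_D$ satisfy $|h_S(v)|\le\tau_D$.

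\medskip\noindent\textbf{Claim 1.} \emph{Every $A\subseteq L(D)\sm Z_D$ satisfies $\sum_{v\in A}|N(v)\cap K_D|\ge(|A|/8-z)D$.}\medskip

A vertex of $A$ has more than $D/2$ neighbors in $U(D)$ and is not lopsided. So more than $D/8$ of these neighbors lie outside $S$. Each vertex of $Z_D$ has at most $D$ neighbors in $U(D)$, so discarding $Z_D$ reduces the sum by at most $zD$. This proves the claim.

\medskip
We build the script in rounds, one for each level, in increasing order. Let $X$ be the set reached by the moves chosen so far; initially $X=S$. We maintain the following invariant: these moves satisfy (S1) and (S2), we have $X\reach V$, and $|L(D)\sm X|\le10z$ for every processed level $D$. Together with $|U(D_0)|\le z$, the invariant gives
\begin{equation}\label{eq:left}
|U(D)\sm X|\le10zr\qquad\text{if $D=D_0$ or $D$ is a processed level.}
\end{equation}
If at some point $|V\sm X|\le m$, we stop and take $V\sm X$ as the tail, so that (S3) holds. By \eqref{eq:left}, this happens at the latest after the last round.

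Consider the round of level $D$, and assume that $|V\sm X|>m$. Let $M$ consist of the first $m$ vertices added by a chain from $X$ to $V$.

\medskip\noindent\textbf{Claim 2.} \emph{There is a set $Y$ with $X\reach Y\reach V$, $|Y\sm X|\le2m$, and $\partial(Y)\le k-n\tau_D$.}\medskip

By \eqref{eq:left}, at least $20zr$ vertices of $M$ lie outside $U(D/2)$. Hence $|M\cap L(D')|\ge20z$ for some level $D'\ge D$. The set $A=(M\cap L(D'))\sm Z_{D'}$ has at least $19z$ vertices and is contained in $M\cap K_{D'}$. Apply Lemma~\ref{lem:slack} with $K=K_{D'}$ and $\tau=\tau_{D'}$. By Claim~1,
\[
\mu_1+\mu_2\ge\sum_{v\in A}|N(v)\cap K_{D'}|\ge zD'.
\]
Using \eqref{eq:tau}, we get
\[
\frac mn\max(\mu_1,\mu_2)\ge\frac{15rz^2D'}{n}=\frac{15nD'}{r^7}\ge2n\tau_{D'}.
\]
So the lemma yields $Y$ with $\partial(Y)\le k-n\tau_{D'}\le k-n\tau_D$, which proves the claim.

\medskip
Append the steps of a chain from $X$ to $Y$ as at most $2m$ single-vertex moves. Then apply Lemma~\ref{lem:avalanche} to $Y$ with $F=F_D$ and $\tau=\tau_D$. Let $A$ be the set it provides, and append the move $B=F_D\sm A$. This move satisfies (S2), because $\sum_{v\in B}h_S(v)^2\le n\tau_D^2$ and $\partial(Y)\le k-n\tau_D$. The new set $X=Y\cup B$ satisfies $X\reach V$, so (S1) holds as well.

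By Claim~1 applied to $A\cap L(D)$, Lemma~\ref{lem:avalanche}, and \eqref{eq:tau},
\[
\bigl(|A\cap L(D)|/8-z\bigr)D\le n\tau_D\le6nD/r^7\le zD/8.
\]
Thus $|A\cap L(D)|\le9z$. Every vertex of $L(D)\sm X$ lies in $A\cup Z_D$, so there are at most $10z$ of them. The set $X$ has only grown, so the bounds for earlier levels persist, and the invariant is restored.

Finally, $A\subseteq U(D)\sm X$, so \eqref{eq:left} gives $|A|\le10zr$. Hence $B=U(D)\sm W$, where $W=A\cup Z_D$ has size at most $m$. There are fewer than $r$ rounds, so the script belongs to $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|U(D_0)|>z$, then $G[U(D_0)]$ has an independent set of size at least $z/(D_0+1)\ge n/(2r^{19})$. Proposition~\ref{prop:vc} then solves the problem within the claimed time. So assume that $|U(D_0)|\le z$. We run two tests and answer yes if either of them accepts.

For the first test, apply both parts of Lemma~\ref{lem:count} to $U(D)$ with $y=z/2$, for every level $D$. Let $\mathcal F$ be the union of the listed families. It contains every stable set that is not quiet. Run the test of Lemma~\ref{lem:search} on $\mathcal F$. Altogether this takes time $2^{\,n-z/4096+\cO(r^2)}=2^{\,n-\Omega(n/r^4)}$.

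For the second test, apply Lemma~\ref{lem:mm} to $\mathcal S$, whose tails have size at most $m\le n/1000$. Since $n^{\cO(rm)}=2^{\cO(zr^3)}=2^{\cO(n/r)}$, this takes time $2^{0.94n+o(n)}$.

Both tests accept only yes-instances. Suppose that the first test rejects a yes-instance. By Lemma~\ref{lem:search}, there is a stable set $S\notin\mathcal F$ with $\emptyset\reach S\reach V$. Then $S$ and $V\sm S$ are both quiet, and each has a chain to $V$. By Lemma~\ref{lem:quiet}, both are completed by scripts from $\mathcal S$, so the second test accepts.
\end{proof}

\section{Dense graphs: proof of Theorem~\ref{thm:dense}}\label{sec:dense}

When all degrees are linear, even a strained vertex has many unstrained neighbors, so every vertex helps to gain slack. We can therefore tolerate a linear number of strained vertices and leave them to the tail. A single block is enough.

Let $G$ have minimum degree at least $\delta n$. In this section, strained vertices are taken with respect to $U=V$ and $D=n$, and we set
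\[
\tau=6\sqrt{rn},\qquad z=\delta n/2000,\qquad m=\lceil n^{0.9}\rceil.
\]
Let $\mathcal S'$ be the family of scripts that consist of at most $2m$ single-vertex moves, then at most one move $V\sm W$ with $|W|\le n/1000$, and a tail of size at most $n/1000$. By the entropy bound on binomial coefficients, $V$ has at most $2^{0.0115n}$ subsets of size at most $n/1000$. Hence $|\mathcal S'|\le2^{0.023n+o(n)}$.

\begin{lemma}\label{lem:dense}
If $S$ is stable, has at most $z$ strained vertices, and satisfies $S\reach V$, then some script from $\mathcal S'$ completes $S$.
\end{lemma}
\begin{proof}
If $|V\sm S|\le m$, take the script with no moves and tail $V\sm S$. Otherwise, let $M$ consist of the first $m$ vertices added by a chain from $S$ to $V$. Let $Z$ be the set of strained vertices, and put $F=V\sm Z$ and $K=F\sm S$.

By stability, every $v\notin S$ has $h_S(v)\le2$, and so it has at least $\delta n/2-1$ neighbors outside $S$. At least $\delta n/2-1-z-m\ge\delta n/3$ of them lie in $K\sm M$. Thus Lemma~\ref{lem:slack}, applied with $X=S$, has $\mu_2\ge\delta mn/3$. It gives a set $Y$ with $S\reach Y\reach V$, $|Y\sm S|\le2m$, and
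\[
\partial(Y)\le k+n\tau-\delta m^2/3\le k-n\tau.
\]
The last inequality holds because $m^2\ge n^{1.8}$ and $n\tau=6n^{1.5}\sqrt r$.

Apply Lemma~\ref{lem:avalanche} to $Y$ and $F$. Each vertex of the resulting set $A$ lies outside $S$, so it has at least $\delta n/3$ neighbors in $K$. Hence $|A|\le3\tau/\delta=o(n)$, and $W=A\cup Z$ has size at most $n/1000$.

The script consists of the steps of a chain from $S$ to $Y$, the move $F\sm A=V\sm W$, and the tail $W\sm Y$. Condition (S2) holds because $\sum_{v\in F}h_S(v)^2\le n\tau^2$ and $\partial(Y)\le k-n\tau$. Conditions (S1) and (S3) hold because $Y\cup(F\sm A)\reach V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Use Lemma~\ref{lem:count}(a) with $y=z$ to list a family containing all stable sets with more than $z$ strained vertices, and run the test of Lemma~\ref{lem:search} on it. This takes time $2^{(1-\delta/4000)n+o(n)}$. Then apply Lemma~\ref{lem:mm} to $\mathcal S'$, which takes time $2^{0.046n+0.94n+o(n)}=2^{0.986n+o(n)}$. Both bounds are $\cO(2^{(1-\delta/5000)n})$.

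Both tests accept only yes-instances. If the first one rejects a yes-instance, then some stable set $S$ with $\emptyset\reach S\reach V$ has at most $z$ strained vertices. Lemma~\ref{lem:dense} applies to $S$ and to $V\sm S$, so the second test accepts.
\end{proof}

\section{Conclusion and open questions}\label{sec:concl}

We showed that \cw{} is solvable in time $2^{\,n-\Omega(n/\log^{19}n)}$ on all graphs, and in time $\cO(c^n)$ with $c<2$ on graphs of linear minimum degree.

The main remaining question is whether a base $c<2$ is possible on all graphs. The exponent $19$ can probably be lowered by more careful accounting, but removing the logarithm seems to need a new idea. A strained vertex saves only a constant number of bits in Lemma~\ref{lem:count}. If it has to be moved individually, it costs $\Theta(\log n)$ bits in Lemma~\ref{lem:mm}. The difficult case is thus a peak at which the number of strained vertices is sublinear but well above $n/\log n$.

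Our scripts rely on the objective being a maximum: once there is slack, the order inside a block is irrelevant. This fails for \textsc{Optimal Linear Arrangement}, where the sizes of all the cuts are added up. Does that problem also admit an algorithm running in time $2^{\,n-n/\log^{\cO(1)}n}$?

\end{document}
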